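# The approximability of rainbow connection and oriented diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basavaraju, Chandran, Rajendraprasad and Ramaswamy showed how to rainbow colour any bridgeless graph of radius $r$ with $r(r+2)$ colours. We prove that, for every fixed $r\ge2$, it is NP-hard to save even one colour, even on graphs for which $2r+1$ colours suffice. So the rainbow connection number has no constant-factor approximation unless P = NP. The same holds for the oriented diameter.

We also give an asymptotically matching algorithm. A graph with rainbow connection number $k$ can be rainbow coloured in polynomial time with $k^2/4+O(k)$ colours, and the constant $1/4$ is optimal unless P = NP. For graphs of large radius, we improve the approximation ratio from $O(r)$ to $O(\sqrt r\log^2 n)$ for rainbow connection and to $O(\log^2 n)$ for oriented diameter.

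## 1. Introduction

Graphs are finite, simple and connected. We write $n$, $r$ and $d$ for the order, radius and diameter. A path in an edge-coloured graph is *rainbow* if its edges have distinct colours. A *rainbow colouring* is an edge colouring in which every two vertices are joined by a rainbow path. The *rainbow connection number* $\mathrm{rc}(G)$ is the least number of colours in such a colouring. The *oriented diameter* $\mathrm{od}(G)$ of a bridgeless graph is the least diameter of a strongly connected orientation of $G$.

### Previous results

Computing $\mathrm{rc}$ is NP-hard [3]. The best approximation results known to us are the following.

* Basavaraju et al. [2] colour a bridgeless graph with $r(r+2)$ colours in polynomial time. They deduce an $(r+3)$-approximation for all graphs, which uses at most $k^2+3k$ colours when $\mathrm{rc}(G)=k$.
* Chandran and Rajendraprasad [4] proved that it is NP-hard to distinguish rainbow connection number $2j+2$ from $4j+2$, for every $j\ge1$. This excludes ratios below $2$.
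* Chvátal and Thomassen [5] proved constructively that $\mathrm{od}(G)\le 2r^2+2r$, which gives an $O(r)$-approximation. Ratios below $3/2$ are NP-hard to achieve, even for chordal graphs [8].

These results leave open whether either parameter has a constant-factor approximation.

### New results

**Theorem 1.** For every fixed $r\ge2$, given a bridgeless graph $G$ of radius $r$ and diameter $2r$, it is NP-hard to distinguish between the following cases.

* **Yes:** $\mathrm{rc}(G)\le 2r+1$ and $\mathrm{od}(G)\le 4r$.
* **No:** $\mathrm{rc}(G)=r(r+2)$ and $\mathrm{od}(G)\ge r(r+2)$.

Thus, unless P = NP, neither parameter has a constant-factor approximation. As functions of $r$, the ratios of [2] and [5] are optimal up to a constant factor.

**Theorem 2.** A graph of diameter $d$ with $\mathrm{br}(G)$ bridges can be rainbow coloured in polynomial time with at most $d^2/4+4d+1+\mathrm{br}(G)$ colours.

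For bridgeless graphs this improves the bound $d(d+2)$ of [2]. It is asymptotically tight, since the extremal graphs of [2] have $d=2r$ and $\mathrm{rc}=d^2/4+d$.

Both $d$ and $\mathrm{br}(G)$ are at most $\mathrm{rc}(G)$. Theorem 2, together with Theorem 1 for $r=\lceil k/2\rceil-1$, therefore determines the approximability of rainbow colouring up to lower-order terms.

**Corollary 3.** A graph with $\mathrm{rc}(G)\le k$ can be rainbow coloured in polynomial time with at most $k^2/4+5k+1$ colours. For every fixed $k\ge5$, it is NP-hard to rainbow colour such graphs with fewer than $\lceil k/2\rceil^2-1$ colours.

In Theorem 1 the order is enormous compared with the radius. When the radius is large, much better ratios are possible.

**Theorem 4.** There are deterministic polynomial-time algorithms that find

1. an orientation of a bridgeless graph $G$ with diameter $O(\log(2r)\log n)\cdot\mathrm{od}(G)$;
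2. a rainbow colouring of any graph $G$ with $O(\sqrt r\,\log(2r)\log n)\cdot\mathrm{rc}(G)$ colours.

Giving distinct colours to the edges of a spanning tree has ratio at most $n/r$. So in terms of $n$ alone, part 2 improves the ratio $O(\sqrt n)$ implied by [2] to $O(n^{1/3}\log^{4/3}n)$.

### Ideas and credit

The extremal example of [2] glues many copies of one graph at a root. Two copies must colour a short root path identically, and this forces a detour at every level. We build a graph in which the same thing happens if a given hypergraph has large chromatic number, while $2r+1$ colours suffice if the hypergraph is 2-colourable. Hypergraph colouring is also the starting point of [4].

The tool that forces all the detours simultaneously is a Ramsey lemma for patterns on a free group (Section 3). It is a two-generator version of the classical argument on the chromatic number of arc graphs [11]. Arc graphs are used for hardness reductions in [10], and related tree-shaped constructions are studied in [6].

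The proof of Theorem 2 adapts the central subgraph that Ai et al. [1] recently used to bound the oriented diameter.

## 2. Tools

We use two published results. A hypergraph colouring is proper if no hyperedge is monochromatic, and $\chi$ denotes the chromatic number.

**Theorem A** (Dinur, Regev and Smyth [7]). For every fixed $M\ge2$, given a 3-uniform hypergraph $H$, it is NP-hard to distinguish $\chi(H)\le2$ from $\chi(H)>M$.

**Theorem B** ([2], Lemma 3 and Section 3.1). Let $G$ be bridgeless, let $G[D]$ be connected, and suppose that every vertex is within distance $\rho$ of $D$. Then any rainbow colouring of $G[D]$ extends, in polynomial time, to a rainbow colouring of $G$ with at most $\rho(\rho+2)$ additional colours.

**Bridges.** As in [2], contracting all bridges of $G$ gives a simple bridgeless graph $G'$. Contraction does not increase the radius, the diameter or $\mathrm{rc}$. A rainbow colouring of $G'$ gives one of $G$ if each bridge receives its own new colour. Bridges have distinct colours in every rainbow colouring, so $\mathrm{br}(G)\le\mathrm{rc}(G)$. It therefore suffices to prove Theorems 2 and 4 for bridgeless graphs with more than one vertex.

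**Bundles.** The following notion generalises the evenly coloured ears of [2]. Let $K$ be a connected subgraph of $G$. A *$t$-bundle over $K$* is a family of directed trails in $G$, each with both ends in $V(K)$, together with a label in $\{1,\dots,t\}$ for each edge used. We require that labels increase strictly along each trail, and that trails sharing an edge traverse it in the same direction.

**Lemma 5.** Let $K'$ be the union of $K$ and a $t$-bundle over $K$.

1. A rainbow colouring of $K$ extends to a rainbow colouring of $K'$ with at most $t$ new colours.
2. An orientation of $K$ of diameter $c$ extends to an orientation of $K'$ of diameter at most $c+2t$.

*Proof.* Colour the new edges by their labels, using new colours, and orient them along the trails.

For $v\in V(K')\setminus V(K)$, fix an occurrence of $v$ on a trail. Let $A_v$ be the segment from the previous visit to $V(K)$ up to $v$, and let $Z_v$ be the segment from $v$ to the next visit to $V(K)$. Both use only new edges. Let $\tau(v)$ be the last label on $A_v$. Then the labels on $A_v$ are at most $\tau(v)$, and those on $Z_v$ exceed $\tau(v)$. For $v\in V(K)$, let $A_v$ and $Z_v$ be trivial and put $\tau(v)=0$.

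If $\tau(v)\le\tau(w)$, joining $A_v$ to $Z_w$ by a rainbow path in $K$ gives a $v$–$w$ walk with no repeated colour. This proves part 1. For part 2, go from any $v$ to any $w$ along $Z_v$, then a shortest directed path in $K$, then $A_w$. ∎

## 3. A Ramsey lemma

Let $F$ be the free group on $a,b$, with identity $1$, and let $S=\{a,b,a^{-1},b^{-1}\}$. Write $|x|$ for reduced word length, and let $B_R=\{x\in F:|x|\le R\}$. With the edges $\{t,ts\}$ for $s\in S$, the set $B_R$ is a tree.

A *system* is a finite set $\Sigma$ with two binary relations $\to_a$ and $\to_b$, whose pairs are called *$a$-arcs* and *$b$-arcs*. We write $x\to_{s^{-1}}y$ for $y\to_s x$. A system is *$C$-rich* if, in every colouring of its elements with at most $C$ colours, some colour class contains both an $a$-arc and a $b$-arc. If $\Sigma$ is $C$-rich and some map $\Sigma\to\Sigma'$ preserves both relations, then $\Sigma'$ is $C$-rich, because colourings pull back.

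For $R\ge1$, a *pattern of radius $R$* is a map $p:B_R\to\Sigma$ such that
$$p(t)\to_s p(ts)\qquad\text{whenever } s\in S \text{ and } t,ts\in B_R.$$
The set $\Sigma[R]$ of these patterns is again a system, with
$$p\to_s q\iff p(sx)=q(x)\ \text{ for all } x \text{ with } x,sx\in B_R. \tag{1}$$
Formula (1) is consistent with our convention on inverses, so it holds for all $s\in S$. For $R=1$ it says that $p(s)=q(1)$ and $p(1)=q(s^{-1})$.

For a 3-uniform hypergraph $H$, let $\Sigma_H$ be the set of all ordered triples $x=(x_0,x_1,x_2)$ such that $\{x_0,x_1,x_2\}\in E(H)$. Put
$$x\to_a y\iff y_0=x_1,\qquad\qquad x\to_b y\iff y_0=x_2 .$$

**Lemma 6.** If $\chi(H)>2^C$, then $\Sigma_H$ is $C$-rich.

*Proof.* Given a $C$-colouring of $\Sigma_H$, colour each vertex $z$ of $H$ by the set of colours of the triples that begin with $z$. Some hyperedge $\{x_0,x_1,x_2\}$ is monochromatic. Let $i$ be the colour of $x=(x_0,x_1,x_2)$. Then there are triples $y$ and $y'$ of colour $i$ beginning with $x_1$ and $x_2$ respectively. We have $x\to_a y$ and $x\to_b y'$. ∎

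**Lemma 7.** Let $f(C)=2^{4^{C+1}}$. If $\Sigma$ is $f(C)$-rich, then $\Sigma[1]$ is $C$-rich.

*Proof.* Let $c$ be a $C$-colouring of $\Sigma[1]$. For $s\in\{a,b\}$, define the *type* of an arc $x\to_s y$ of $\Sigma$ to be the pair $(I,J)$, where
$$I=\{c(p):p(1)=x,\ p(s)=y\},\qquad J=\{c(q):q(1)=y,\ q(s^{-1})=x\}.$$
There are at most $4^C$ types. Colour each element of $\Sigma$ by four sets: the sets of types of its outgoing $a$-arcs, incoming $a$-arcs, outgoing $b$-arcs and incoming $b$-arcs. This uses at most $f(C)$ colours. So some class contains an $a$-arc, of type $(I_a,J_a)$ say, and a $b$-arc, of type $(I_b,J_b)$.

Let $z$ be in this class. It has the same colour as the ends of these two arcs. Hence it has an outgoing and an incoming $a$-arc of type $(I_a,J_a)$, and an outgoing and an incoming $b$-arc of type $(I_b,J_b)$. These four arcs define a pattern of radius $1$ with value $z$ at $1$. The colour $i$ of this pattern lies in $I_a\cap J_a\cap I_b\cap J_b$.

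For each $s\in\{a,b\}$, the fact that $i\in I_s\cap J_s$ gives patterns $p,q$ of colour $i$ with $p(s)=q(1)$ and $p(1)=q(s^{-1})$. That is, $p\to_s q$. ∎

**Lemma 8.** For $R\ge1$ there is a map $(\Sigma[R])[1]\to\Sigma[R+1]$ that preserves both relations.

*Proof.* An element of $(\Sigma[R])[1]$ consists of patterns $p$ and $(p_s)_{s\in S}$ in $\Sigma[R]$ with $p\to_s p_s$. Define its image $P:B_{R+1}\to\Sigma$ by $P(1)=p(1)$, and $P(sx)=p_s(x)$ for each reduced word $sx$. By (1), $P$ agrees with $p$ on $B_R$. It follows that
$$P(sx)=p_s(x)\qquad\text{for all } s\in S,\ x\in B_R. \tag{2}$$
Indeed, if $sx$ is not reduced, then $sx\in B_R$ and $P(sx)=p(sx)=p_s(x)$. Every edge of the tree $B_{R+1}$ lies in some $sB_R$, so (2) shows that $P$ is a pattern.

Now take an $s$-arc from this element to another, consisting of $q$ and $(q_{s'})_{s'\in S}$, with image $Q$. Thus $p_s=q$ and $q_{s^{-1}}=p$. Let $x,sx\in B_{R+1}$. If $x\in B_R$, then $P(sx)=p_s(x)=q(x)=Q(x)$. Otherwise $sx\in B_R$, and (2) gives $Q(x)=q_{s^{-1}}(sx)=p(sx)=P(sx)$. Hence $P\to_s Q$. ∎

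For $P\in\Sigma[R+N]$ and $t\in B_N$, define $P^t\in\Sigma[R]$ by $P^t(x)=P(tx)$.

**Lemma 9 (Ramsey lemma).** For all positive integers $R,N,C$ there is an $M$ with the following property. If $\chi(H)>M$ and $c$ is a $C$-colouring of $\Sigma_H[R]$, then there is a $P\in\Sigma_H[R+N]$ such that all the patterns $P^t$, $t\in B_N$, have the same colour.

*Proof.* By Lemma 6 and repeated use of Lemmas 7 and 8, we can choose $M$, depending only on $R,N,C$, so that $\Sigma_H[R+N]$ is $C^{|B_N|}$-rich. Colour each $P\in\Sigma_H[R+N]$ by the vector $(c(P^t))_{t\in B_N}$. Let $\gamma$ be a vector whose class contains an $a$-arc and a $b$-arc.

Let $s\in\{a,b\}$, and let $P\to_s Q$ be an arc in this class. If $t,st\in B_N$, then (1) gives $P^{st}=Q^t$, so $\gamma_{st}=\gamma_t$. Hence deleting the first letter of a reduced word in $B_N$ does not change its entry in $\gamma$. So $\gamma$ is constant, and any $P$ in the class has the required property. ∎

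## 4. Proof of Theorem 1

Fix $r\ge2$, and put
$$N=r(r+2),\qquad R=rN,\qquad C=N^r.$$
Let $M\ge2$ be given by Lemma 9. Let $H$ be an instance of the problem in Theorem A, with at least one hyperedge, and write $\Sigma=\Sigma_H$.

### The construction

Define a rooted tree as follows. Level $0$ consists of the root $u$. For $1\le i\le r$, level $i$ is the set $\Sigma[iN]$. The parent of each level-1 vertex is $u$. For $i\ge2$, the parent of a level-$i$ pattern is its restriction to $B_{(i-1)N}$. The vertices of level $r$ are the *leaves*.

Obtain $G_0$ from this tree by joining two leaves $p,q$ by an edge, called a *link*, whenever $p\to_s q$ for some $s\in S$. Obtain $G$ from $C+1$ copies of $G_0$ by identifying their roots. Each level of $G_0$ has at most $|\Sigma|^{|B_R|}$ vertices. Since $r$ is fixed, $G$ can be built in polynomial time.

The set $\Sigma$ contains every ordering of every hyperedge. So for each $x\in\Sigma$ and $s\in S$ there is a $y$ with $x\to_s y$. Since balls in $F$ are trees, every pattern extends to every larger radius. This has two consequences.

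* Every vertex of the tree lies on the root path of some leaf.
* For every leaf $p$ and every $s\in S$ there is a leaf $q$ with $p\to_s q$. Indeed, extend $p$ to a pattern $P$ of radius $R+1$ and take $q=P^s$.

If $p\to_s q$, then $p(1)\to_s p(s)=q(1)$, so $p(1)\ne q(1)$. Thus linked leaves have different level-1 ancestors. A link and the root paths of its two ends therefore form a cycle of length $2r+1$, which we call a *basic cycle*.

Every edge lies on a basic cycle, so $G$ is bridgeless. Every vertex is within distance $r$ of $u$, and leaves in different copies are at distance $2r$. So $G$ has radius $r$ and diameter $2r$.

### The Yes case

Suppose that $H$ has a proper colouring with colours $0$ and $1$. Define the *side* of a pattern $p$ to be the colour of the first coordinate of the triple $p(1)$. Restricting a pattern does not change its side.

Let $p$ be a leaf with $p(1)=(x_0,x_1,x_2)$. Take leaves $q,q'$ with $p\to_a q$ and $p\to_b q'$. The sides of $p,q,q'$ are the colours of $x_0,x_1,x_2$, which are not all equal. So every leaf is linked to a leaf of the opposite side.

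Take all basic cycles whose link joins opposite sides. Direct each from $u$ down through side $0$, across the link, and back to $u$ through side $1$. Label its edges $1,\dots,2r+1$ in this order. The label and direction of a tree edge depend only on its level and side. So these cycles form a $(2r+1)$-bundle over $\{u\}$, and they cover every vertex.

By Lemma 5, $\mathrm{rc}(G)\le2r+1$. Every vertex lies on a directed cycle of length $2r+1$ through $u$, so $\mathrm{od}(G)\le4r$. Edges outside the bundle may be coloured and oriented arbitrarily.

### The No case

Suppose that $\chi(H)>M$.

**Proposition 10.** For every colouring of the tree edges of $G$ with at most $N$ colours, there are vertices $v,v'$ with the following property. Every $v$–$v'$ path with fewer than $N$ edges contains two tree edges of the same colour, one traversed towards $u$ and the other away from $u$.

*Proof.* The *signature* of a leaf is the vector $(c_1,\dots,c_r)$, where $c_i$ is the colour of the edge of its root path between levels $i$ and $i-1$. There are at most $C$ signatures.

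By Lemma 9, for each copy of $G_0$ there is a $P\in\Sigma[R+N]$ such that the leaves $P^t$, $t\in B_N$, of that copy all have the same signature. There are $C+1$ copies, so two of them yield the same signature $(c_1,\dots,c_r)$. Let $v$ and $v'$ be the leaves $P^1$ of these two copies, each defined by its own $P$.

Let $W$ be a path from $v$ to $u$ with fewer than $N$ edges. Let $e_i$ be its first edge between levels $i$ and $i-1$. Each $e_i$ is traversed towards $u$, and we can write
$$W=W_r\,e_r\,W_{r-1}\,e_{r-1}\cdots W_1\,e_1 .$$
Here $W_i$ starts and ends at level $i$ and visits only levels $\ge i$. Let $z_i$ be the first vertex of $W_i$.

*Claim. The vertex $z_i$ lies on the root path of $P^t$ for some $t\in B_N$.*

For $i=r$ this holds because $z_r=v$. Let $i<r$. Before it crosses $e_{i+1}$, the path visits only levels $\ge i+1$, where all patterns are defined on $B_{(i+1)N}$. Along this part of $W$ we show by induction that, once $j$ links have been used, there is a $t\in B_j$ such that the current pattern $p$ satisfies
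$$p(x)=P(tx)\qquad\text{for all }|x|\le(i+1)N-j. \tag{3}$$
Initially (3) holds with $j=0$ and $t=1$. A tree edge does not change the pattern on $B_{(i+1)N}$. If the path follows a link $p\to_s q$, then $q(x)=p(sx)=P(tsx)$ for all $|x|\le(i+1)N-j-1$. So (3) holds for $q$, with $ts$ and $j+1$ in place of $t$ and $j$.

Since $j<N$, the pattern just before $e_{i+1}$ agrees with some $P^t$, $t\in B_N$, on $B_{iN}$. Its restriction to $B_{iN}$ is $z_i$. This proves the claim.

If $W_i$ contains no link, it stays in the subtree below $z_i$ and so ends at $z_i$. Then $e_i$ is the parent edge of $z_i$, and it has colour $c_i$ by the claim. If $W_i$ contains a link, it must go from level $i$ to level $r$, use the link, and return. Therefore, for each $i$,
$$e_i\text{ has colour }c_i\qquad\text{or}\qquad |W_i|\ge2(r-i)+1. \tag{4}$$

A $v$–$v'$ path with fewer than $N$ edges passes through the cut vertex $u$. It consists of a path $W$ as above, followed by the reverse of an analogous path $W'$ from $v'$ to $u$. Define $e_i'$ and $W_i'$ for $W'$ in the same way.

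Suppose that $e_i$ and $e_i'$ have different colours for every $i$. Then one of them does not have colour $c_i$, so (4) gives $|W_i|+|W_i'|\ge2(r-i)+1$. The path then has length at least
$$2r+\sum_{i=1}^r\bigl(2(r-i)+1\bigr)=r^2+2r=N,$$
a contradiction. So $e_i$ and $e_i'$ have the same colour for some $i$. ∎

In a colouring with fewer than $N$ colours, every rainbow path has fewer than $N$ edges. By Proposition 10, no such path joins $v$ and $v'$. Hence $\mathrm{rc}(G)\ge N$, and Theorem B with $D=\{u\}$ gives equality.

Given an orientation of $G$, colour each tree edge according to whether it points towards $u$ or away from $u$. By Proposition 10, no path between $v$ and $v'$ with fewer than $N$ edges is a directed path, in either direction. Hence $\mathrm{od}(G)\ge N$. Theorem 1 now follows from Theorem A. ∎

**Remark.** Guttmann-Beck and Hassin [9] asked the following, and proved it for planar graphs. If every two vertices lie on a cycle of length at most $L$, is there an orientation in which every two vertices lie on a directed closed walk of length $O(L)$? With cycles understood as closed trails, the answer is no. Take $H$ to be a sufficiently large complete 3-uniform hypergraph. Any two vertices of $G$ lie in a union of two basic cycles. This union is bridgeless, so they lie on a closed trail of length at most $4r+2$. Yet in every orientation, some two vertices lie on no directed closed walk shorter than $2r(r+2)$.

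## 5. Proof of Theorem 2

Let $G$ be bridgeless, and let $u,z$ be vertices at distance $d\ge1$. Put $\alpha(v)=\mathrm{dist}(v,u)$ and $\beta(v)=\mathrm{dist}(v,z)$, so that $\alpha+\beta\ge d$. Following the idea of [1], split the vertices into
$$X=\{v:\alpha(v)\le\beta(v)\},\qquad Y=\{v:\alpha(v)>\beta(v)\}.$$

Fix breadth-first search trees rooted at $u$ and at $z$. A step towards $u$ in the first tree does not increase $\alpha-\beta$. So the tree path from a vertex of $X$ to $u$ stays in $X$. Likewise, the path in the second tree from a vertex of $Y$ to $z$ stays in $Y$.

For each edge $xy$ with $x\in X$ and $y\in Y$, take the path that follows the first tree from $u$ to $x$, crosses $xy$, and follows the second tree from $y$ to $z$. Label its edges as follows.

* An edge inside $X$ from distance $j-1$ to distance $j$ from $u$ gets label $j$.
* The edge $xy$ gets label $d+1$.
* An edge inside $Y$ from distance $j$ to distance $j-1$ from $z$ gets label $2d+2-j$.

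These paths form a $(2d+1)$-bundle over a shortest $u$–$z$ path $K$. Colour $K$ with $d$ distinct colours, and let $D$ be the vertex set of $K$ together with the bundle. Lemma 5 gives a rainbow colouring of $G[D]$ with at most $3d+1$ colours.

We claim that every vertex $v$ is within distance $\lfloor d/2\rfloor$ of $D$. If $v\in X$, follow a shortest path from $v$ to $z$, and let $x$ be its last vertex before it first enters $Y$. Then $x\in D$. Also $\beta(x)\ge d/2$, because $\beta(x)\ge\alpha(x)$. Hence
$$\mathrm{dist}(v,x)=\beta(v)-\beta(x)\le d/2.$$
If $v\in Y$, argue in the same way with a shortest path to $u$.

Theorem B now gives a rainbow colouring of $G$ with at most
$$3d+1+\lfloor d/2\rfloor\bigl(\lfloor d/2\rfloor+2\bigr)\le d^2/4+4d+1$$
colours. Every step takes polynomial time. ∎

## 6. Proof of Theorem 4

Let $G$ be bridgeless, and let $u$ be a vertex of eccentricity $r$. For a nonempty set $D\subseteq V(G)$ and $v\notin D$, let $\lambda(v,D)$ be the least total length of two edge-disjoint paths from $v$ to $D$. Equivalently, it is the least length of a trail through $v$ with both ends in $D$. Put $\lambda(v,D)=0$ for $v\in D$.

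An optimal trail can be found by a minimum-cost flow computation, and its interior avoids $D$. The value $\lambda(v,D)$ does not increase when $D$ grows.

**Lemma 11.** Let $K$ be a connected subgraph containing $u$, and suppose that $\lambda(v,V(K))\le L$ for all $v$. In polynomial time, one can grow $K$ into a spanning subgraph by successively adding a $t_1$-bundle, a $t_2$-bundle, and so on, where $\sum_i t_i=O(L\log(2r)\log n)$.

*Proof.* We describe one round. Let $D\ne V(G)$ be the current vertex set, and put
$$\mu=n-|D|,\qquad \Phi=\sum_v\lambda(v,D)\le\mu L,\qquad J=\lfloor\log_2 r\rfloor+1.$$

Take a breadth-first search forest rooted at $D$. All depths are at most $r$. For $x\notin D$, let $\mathrm{top}(x)$ be the depth-1 vertex on the forest path from $x$ to $D$. Call $x\notin D$ a *portal* if

* (i) $x$ has a neighbour $y\notin D$ with $\mathrm{top}(y)\ne\mathrm{top}(x)$, or
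* (ii) $x$ has two neighbours in $D$.

For each $v\notin D$, take an optimal trail through $v$. Its first and last interior vertices have depth 1. If they coincide, that vertex satisfies (ii). Otherwise $\mathrm{top}$ changes along the interior, and some vertex satisfies (i). So the trail contains a portal $x_v$. Fix $x_v$, its type, and, for type (i), a suitable neighbour $y_v$.

The vertex $x_v$ cuts the trail into two parts, each of length at least $\mathrm{depth}(x_v)$, and $v$ lies on one of them. Hence
$$\text{adding } x_v \text{ to } D \text{ lowers } \lambda(v,D) \text{ by at least } \mathrm{depth}(x_v). \tag{5}$$

Choose a power of two $h$ such that at least $\mu/J$ vertices $v$ satisfy $h\le\mathrm{depth}(x_v)<2h$, and consider only these $v$. Using the greedy algorithm for maximum cut, split the depth-1 vertices into two sides $A$ and $B$ so that $\mathrm{top}(x_v)$ and $\mathrm{top}(y_v)$ are separated for at least half of the $v$ with a portal of type (i). Each deeper vertex inherits the side of its top. Now form the following trails.

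* For each separated pair, go down the forest from $D$ to the end of $x_vy_v$ on side $A$, cross this edge, and go up the forest to $D$.
* For each portal $x_v$ of type (ii), use its forest edge and a second edge to $D$. Traverse the forest edge first if $x_v\in A$, and last if $x_v\in B$.

All vertices on these trails have depth at most $2h$. Label a forest edge whose deeper end has depth $j$ by $j$ on side $A$, and by $4h+2-j$ on side $B$. Label the other edges $2h+1$. This is a $(4h+1)$-bundle, and we add it.

By (5), the round lowers $\Phi$ by at least $h\mu/(2J)\ge h\Phi/(2JL)$. So it multiplies $\Phi$ by at most $e^{-h/(2JL)}$. Initially $\Phi\le n^3$, and $\Phi\ge1$ at the start of the last round. Hence the values of $h$ in all rounds but the last sum to at most $6JL\ln n$. In the last round, $h\le L$. Since $4h+1\le5h$, the bound follows. Each round adds a vertex, so there are at most $n$ rounds. ∎

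**Proof of part 1.** Let $k=\mathrm{od}(G)$. In an optimal orientation, take shortest directed paths from $v$ to $u$ and from $u$ to $v$. Their union is strongly connected and has at most $2k$ edges. Its underlying graph is bridgeless, so $\lambda(v,\{u\})\le2k$ by Menger's theorem. Apply Lemma 11 with $K=\{u\}$ and $L=2k$, and then part 2 of Lemma 5. The algorithm does not need to know $L$. ∎

For rainbow connection, $\lambda(v,\{u\})$ need not be $O(\mathrm{rc}(G))$. We first build a small tree that controls $\lambda$.

**Lemma 12.** Given an integer $k\ge\mathrm{rc}(G)$, one can find in polynomial time a tree $K$ containing $u$, with at most $r\lceil\sqrt r\rceil$ edges, such that $\lambda(v,V(K))\le9k\sqrt r$ for all $v$.

*Proof.* Put $m=\lceil\sqrt r\rceil+1$, so that $m\ge2$ and $\sqrt r\le m\le3\sqrt r$. Fix a breadth-first search tree $T$ rooted at $u$. Since $G$ is bridgeless, every edge of $T$ lies on a fundamental cycle, and such a cycle has length at most $2r+1$.

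Let $D$ be the vertex set of a subtree of $T$ containing $u$. Call $v$ *bad* if $\lambda(v,D)>9k\sqrt r$. We claim that at most $m-1$ components of $T-D$ contain bad vertices.

Suppose that $v_1,\dots,v_m$ are bad and lie in different components. Their tree paths $T_1,\dots,T_m$ to $D$ are edge-disjoint. Fix a rainbow colouring with at most $k$ colours, and a rainbow path $P_{ij}=P_{ji}$ between each pair $v_i,v_j$. Let $Q_i$ be the set of edges of $T_i$ that lie on $P_{ij}$ for every $j\ne i$.

The sets $Q_i$ are disjoint, and any two edges in their union lie on a common rainbow path. So $\sum_i|Q_i|\le k$, and we may assume that $|Q_1|\le k/m$.

Let $U$ be the union of all the $T_i$, all the $P_{1j}$, and one cycle of length at most $2r+1$ through each edge of $Q_1$. No single edge $e$ separates $v_1$ from $D$ in $U$:

* If $e\notin T_1$, use $T_1$.
* If $e\in Q_1$, use $T_1$ and bypass $e$ along its cycle.
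* If $e\in T_1\setminus Q_1$, use a path $P_{1j}$ that avoids $e$, followed by $T_j$.

By Menger's theorem, and since $r\le k$,
$$\lambda(v_1,D)\le|E(U)|\le mr+(m-1)k+\frac km(2r+1)\le2mk+\frac{3rk}{m}\le9k\sqrt r .$$
So $v_1$ is not bad. This contradiction proves the claim.

Start with $D=\{u\}$ and perform $r$ rounds. In each round, add to $D$ the vertex nearest to $u$ in every component of $T-D$ that contains a bad vertex. This adds at most $r(m-1)$ vertices in total.

A vertex that is bad at the end was bad throughout. Its tree path to $D$ therefore became shorter in every round, so it now lies in $D$, which is absurd. Hence no bad vertex remains, and we take $K=T[D]$. ∎

**Proof of part 2.** Suppose first that $k=\mathrm{rc}(G)$ is known. Give distinct colours to the edges of the tree in Lemma 12. Then apply Lemma 11 with $L=9k\sqrt r$, and part 1 of Lemma 5. Since $r\le k$, the number of colours used is
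$$r\lceil\sqrt r\rceil+O\bigl(k\sqrt r\log(2r)\log n\bigr)=O\bigl(k\sqrt r\log(2r)\log n\bigr).$$
The procedure produces a valid rainbow colouring for every value of $k$, since only the count of colours uses $k\ge\mathrm{rc}(G)$. So we run it for $k=1,\dots,n$ and keep the best colouring. ∎

## 7. What remains open

Our results determine the order of the best approximation ratio as a function of the radius alone, for both problems. For rainbow colouring they also determine it asymptotically as a function of the optimum. They do not determine the best ratio as a function of $n$, and the constant $M$ in our reduction has tower-type growth in $r$. In particular, we do not know whether $\mathrm{rc}$, like $\mathrm{od}$, has a polylogarithmic approximation.
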